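\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Faithful Burau representations over finite rings]{A finiteness theorem for faithful Burau representations of Artin--Tits groups over finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every integer $m\geq 2$, only finitely many irreducible simply-laced Artin--Tits groups have a faithful Burau representation over $\Z/m\Z$. The main step is an explicit kernel element for the complete graph on $2p$ vertices, given by one formula for all primes $p$. For arbitrary labels, we show that a connected triangle-free Coxeter graph of rank at least three is unfaithful modulo every $m$, with at most seven exceptions.
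\end{abstract}

\maketitle

\section{Introduction}

The Burau representation~\cite{Burau} is faithful on three strands~\cite{MagnusPeluso} and has a kernel on five or more~\cite{Moody,LongPaton,Bigelow}. Bharathram, Birman and Brendle have recently announced that it is faithful on four~\cite{BBB}. Its reductions modulo primes have been studied one prime at a time. On four strands, kernels were found modulo $2$ and $3$ by Cooper and Long~\cite{CL97,CL98}, and modulo $5$ by Gibson, Williamson and Yacobi~\cite{GWY}.

Bapat and Queffelec~\cite{BQ} asked for which Coxeter graphs the Burau representation is faithful. By computer search they found a kernel in type $\widetilde{A}_3$ over $\Z$, and in type $D_4$ over $\Z/m\Z$ for $m\leq 16$. A kernel for a graph gives one for every graph containing it as a full subgraph. Even so, infinitely many simply-laced graphs remained undecided, over $\Z$ and over each $\Z/m\Z$. The complete graphs $K_n$ are a basic obstacle. They contain none of the known examples, and Bigelow's criterion is hard to use for them because no two generators commute.

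We show that over a finite ring the problem has only finitely many cases. By Theorem~\ref{thm:finite}, if $p$ is the largest prime factor of $m$, then a connected simply-laced graph which is faithful over $\Z/m\Z$ has at most $6p-5$ vertices. The main ingredient is Theorem~\ref{thm:complete}, which turns the congruence $(1+u)^p\equiv 1+u^p$ into a kernel element for $K_{2p}$. Theorem~\ref{thm:trianglefree} treats triangle-free graphs with arbitrary labels, uniformly in $m$. Theorem~\ref{thm:two} completes the simply-laced classification when $m$ is a power of two. All the new kernel elements are constructed by hand.

These results concern positive characteristic. We do not settle the cases that~\cite{BQ} leaves open over $\Z$, such as $D_4$, $\widetilde{A}_2$ and the larger complete graphs. Nor do we decide whether $D_4$ has a kernel modulo every prime.

\section{The (generalised) Burau representation}

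Let $\Gamma$ be a finite Coxeter graph with labels $m_{ij}\in\{2,3,\dots,\infty\}$, where $m_{ij}=2$ means that $i$ and $j$ are not adjacent. It is \emph{simply-laced} if all its edges have label $3$. We write $\B(\Gamma)$ for the Artin--Tits group, with generators $\sigma_i$, and $W(\Gamma)$ for the Coxeter group. Put $c_{ij}=2\cos(\pi/m_{ij})$ for $i\neq j$, so that $c_{ij}=2$ when $m_{ij}=\infty$. The $c_{ij}$ are algebraic integers. Hence the ring $\cO$ that they generate has finite quotients $\cO/m\cO$. In simply-laced type, $\cO=\Z$.

Let $V=V_\Gamma$ be the free $\cO[q^{\pm1}]$-module with basis $(\alpha_i)$. We write $x_i$ for the coordinates of $x\in V$, and use a bar for the involution $q\mapsto q^{-1}$. With the conventions of~\cite{BQ}, define a pairing by
\[
\langle\alpha_i,\alpha_i\rangle=1+q^2,\qquad \langle\alpha_i,\alpha_j\rangle=qc_{ij}\quad(i\neq j),\qquad \langle fx,gy\rangle=\bar f g\langle x,y\rangle .
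\]
It satisfies $\langle y,x\rangle=q^2\overline{\langle x,y\rangle}$. Its Gram determinant is a polynomial in $q$ with constant term $1$.

\begin{definition}[{see \cite{Squier,BQ}}]
The \emph{Burau representation} is the action of $\B(\Gamma)$ on $V$ given by
\[
\sigma_i(x)=x-\langle\alpha_i,x\rangle\alpha_i .
\]
For $m\geq2$, let $N_m(\Gamma)$ be the kernel of the action on $V/mV$. We call $\Gamma$ \emph{faithful modulo $m$} if $N_m(\Gamma)$ is trivial.
\end{definition}

The group $N_m(\Gamma)$ acts trivially after extension of scalars to any $\cO[q^{\pm1}]$-algebra in which $m=0$. Our unfaithfulness results therefore apply to all coefficient rings of positive characteristic.

The element $\sigma_i^{\pm1}$ changes only the $i$-th coordinate. With $u=-q$, it does so by the rule
\begin{equation}\label{eq:coordinates}
(\sigma_i^{\pm1}x)_i=-u^{\pm2}x_i+u^{\pm1}\sum_{j\neq i}c_{ij}x_j .
\end{equation}
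At $u=1$ we obtain the geometric representation of $W(\Gamma)$ with its invariant symmetric form, which we denote by $(\cdot,\cdot)$. This representation is faithful, and $W(\Gamma)$ is finite exactly when the form is positive definite~\cite[Sections 5.4 and 6.4]{Humphreys}.

\begin{lemma}\label{lem:twist}
The action of $\B(\Gamma)$ preserves the pairing. If $v=\beta\alpha_i$ with $\beta\in\B(\Gamma)$, then
\[
\beta\sigma_i\beta^{-1}(x)=x-\langle v,x\rangle v .
\]
\end{lemma}

\begin{proof}
Put $a=\langle\alpha_i,x\rangle$ and $b=\langle\alpha_i,y\rangle$. Then
\[
\langle\sigma_ix,\sigma_iy\rangle=\langle x,y\rangle-\bar ab-q^2\bar ab+(1+q^2)\bar ab=\langle x,y\rangle .
\]
The formula follows from $\langle\alpha_i,\beta^{-1}x\rangle=\langle v,x\rangle$.
\end{proof}

A \emph{full subgraph} consists of a set of vertices and all the labelled edges between them. The next lemma is the version modulo $m$ of an observation used in~\cite[Section 3]{BQ}.

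\begin{lemma}\label{lem:subgraph}
If $\Gamma$ is faithful modulo $m$, then so is every full subgraph $\Gamma'$.
\end{lemma}

\begin{proof}
The natural map $\B(\Gamma')\to\B(\Gamma)$ is injective~\cite{vdL}, so it is enough to show that $N_m(\Gamma')\subset N_m(\Gamma)$. Let $\beta\in N_m(\Gamma')$ and $x\in V_\Gamma$. The vector $y=\beta x-x$ is supported on $\Gamma'$. For each vertex $i$ of $\Gamma'$,
\[
\langle\alpha_i,y\rangle=\langle\beta^{-1}\alpha_i,x\rangle-\langle\alpha_i,x\rangle\equiv0\pmod m .
\]
The Gram determinant of $\Gamma'$ has constant term $1$, so it is not a zero divisor in $(\cO/m\cO)[q^{\pm1}]$. Thus $y\equiv0\pmod m$.
\end{proof}

\section{Summary of results and approaches}

\subsection{Faithfulness over finite rings}

Our main result is the following.

\begin{theorem}\label{thm:finite}
Let $m\geq2$, and let $p$ be its largest prime factor. A connected simply-laced Coxeter graph which is faithful modulo $m$ has at most $6p-5$ vertices. In particular, only finitely many irreducible simply-laced Artin--Tits groups have a faithful Burau representation over $\Z/m\Z$.
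\end{theorem}

A large connected graph contains a long path, a large star or a large complete graph as a full subgraph. Paths are excluded by Bigelow's theorem that $A_4$ is unfaithful over $\Z$, and hence modulo every $m$~\cite{Bigelow}. The next two theorems exclude complete graphs and stars.

\begin{theorem}\label{thm:complete}
Let $m\geq2$, and let $p$ be its largest prime factor. For $n\geq2p$, the simply-laced complete graph $K_n$ is not faithful modulo $m$. When $m=p$, the kernel contains an explicit element of infinite order and of length at most $12p-6$.
\end{theorem}

\begin{theorem}\label{thm:trianglefree}
Let $\Gamma$ be a connected Coxeter graph with arbitrary labels, with at least three vertices and no three pairwise adjacent vertices. Suppose that $\Gamma$ is none of
\[
A_3,\quad B_3,\quad H_3,\quad B_4,\quad D_4,\quad F_4,\quad H_4 .
\]
Then $\Gamma$ is unfaithful modulo every $m\geq2$.
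\end{theorem}

For powers of two we can say more.

\begin{theorem}\label{thm:two}
Let $k\geq1$, and let $\Gamma$ be a connected Coxeter graph.
\begin{enumerate}
\item If $\Gamma$ is simply-laced, it is faithful modulo $2^k$ if and only if it is $A_1$ or $A_2$.
\item If $\Gamma$ is faithful modulo $2^k$ and its edges carry $r$ distinct labels, it has at most $1+r+r^2+r^3$ vertices.
\end{enumerate}
\end{theorem}

\subsection{Proof strategies}

For complete graphs we use the principle that a twist is determined by its vector. This variant of Bigelow's method is the third criterion of~\cite[Section 3.2]{BQ}. There, non-triviality of the resulting element is proved with Garside normal forms. Here it is already visible in the Coxeter group.

\begin{lemma}\label{lem:criterion}
Let $v=\beta\alpha_i$ and $v'=\beta'\alpha_i$ be congruent modulo $m$. Then
\[
(\beta\sigma_i\beta^{-1})(\beta'\sigma_i\beta'^{-1})^{-1}\in N_m(\Gamma).
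\]
If moreover $|(v,v')|>2$ at $u=1$, then the image of this element in $W(\Gamma)$ has infinite order.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:twist}. At $u=1$ the element is the product of the reflections in the roots $v$ and $v'$. These span a plane, on which the product has determinant $1$ and trace $(v,v')^2-2>2$.
\end{proof}

We construct kernel elements in three ways.
\begin{itemize}
\item In Section~\ref{sec:complete} we find a vector $\beta\alpha_0$ for $K_{2p}$ with two coordinates that are different but congruent modulo $p$. Exchanging the two vertices gives the second vector in Lemma~\ref{lem:criterion}.
\item In Section~\ref{sec:trianglefree} we use that a bipartite Coxeter element acts as $q^2$ times a constant matrix. Modulo $m$, one of its powers is scalar.
\item In Section~\ref{sec:two} we use that a graph involution becomes unipotent modulo $2$. In rank three its centraliser then acts by triangular matrices.
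\end{itemize}
Theorem~\ref{thm:finite} is deduced in Section~\ref{sec:finite}.

\section{The complete graph case}\label{sec:complete}

In this section $\Gamma=K_n$, so that $c_{ij}=1$ for all $i\neq j$. Put
\[
\kappa=1+u,\qquad S(x)=\sum_i x_i .
\]

\begin{lemma}\label{lem:fresh}
Let $i_1,\dots,i_r$ be distinct vertices at which $x\in V$ has zero coordinates, and let $\varepsilon=\pm1$. Put $y=\sigma_{i_r}^{\varepsilon}\cdots\sigma_{i_1}^{\varepsilon}x$. Then
\[
y=x+S(x)\sum_{j=1}^r u^{\varepsilon}(1+u^{\varepsilon})^{j-1}\alpha_{i_j},
\qquad S(y)=(1+u^{\varepsilon})^rS(x).
\]
\end{lemma}

\begin{proof}
If $x_i=0$, then~\eqref{eq:coordinates} gives $\sigma_i^{\varepsilon}x=x+u^{\varepsilon}S(x)\alpha_i$. The statement follows by induction on $r$.
\end{proof}

Let $p$ be a prime with $2p\leq n$. Choose $2p$ distinct vertices and name them
\[
0,\qquad a_1,\dots,a_{p-1},\qquad b_1,\dots,b_p .
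\]
Consider the braids
\[
A=\sigma_{a_{p-1}}\cdots\sigma_{a_2}\sigma_{a_1},\qquad
B=\sigma_{b_p}\cdots\sigma_{b_2}\sigma_{b_1},\qquad
\beta=A^{-1}BA .
\]

\begin{lemma}\label{lem:frobenius}
The vector $v=\beta\alpha_0$ satisfies
\[
v_{a_1}-v_{b_{p-1}}=u^{1-p}(1+u)^{2p-3}\bigl((1+u)^p-1-u^p\bigr).
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:fresh} three times. First, $A\alpha_0$ has zero coordinates at all the $b_j$, and $S(A\alpha_0)=\kappa^{p-1}$. Second, $BA\alpha_0=A\alpha_0+w$, where
\[
w=\sum_{j=1}^p u\kappa^{p+j-2}\alpha_{b_j},\qquad S(w)=\kappa^{p-1}(\kappa^p-1).
\]
Hence $v=\alpha_0+A^{-1}w$. Third, $w$ has zero coordinates at all the $a_j$. In the product $A^{-1}=\sigma_{a_1}^{-1}\cdots\sigma_{a_{p-1}}^{-1}$, the letter $\sigma_{a_1}^{-1}$ is the last of the $p-1$ letters to act. Since $1+u^{-1}=u^{-1}\kappa$, we get
\[
v_{a_1}=u^{-1}(1+u^{-1})^{p-2}S(w)=u^{1-p}\kappa^{2p-3}(\kappa^p-1).
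\]
The braid $A^{-1}$ does not change the coordinates at the $b_j$, so
\[
v_{b_{p-1}}=w_{b_{p-1}}=u\kappa^{2p-3}=u^{1-p}\kappa^{2p-3}u^p .
\]
Subtracting gives the result.
\end{proof}

The transposition of $a_1$ and $b_{p-1}$ is an automorphism of $K_n$. It induces an automorphism $\pi$ of $\B(K_n)$ and a permutation $P$ of the basis of $V$. They are related by $P(\gamma x)=\pi(\gamma)Px$ for all $\gamma\in\B(K_n)$.

\begin{proposition}\label{prop:element}
The element
\[
\omega_p=\beta\,\sigma_0\,\beta^{-1}\,\pi(\beta)\,\sigma_0^{-1}\,\pi(\beta)^{-1}
\]
lies in $N_p(K_n)$, and its image in $W(K_n)$ has infinite order.
\end{proposition}

\begin{proof}
We have $\pi(\beta)\alpha_0=Pv$. By Lemma~\ref{lem:frobenius} and the congruence $(1+u)^p\equiv1+u^p\pmod p$, the vectors $v$ and $Pv$ are congruent modulo $p$.

At $u=1$ the form is $(x,y)=3\sum_ix_iy_i-S(x)S(y)$, and
\[
d:=v_{a_1}-v_{b_{p-1}}=2^{2p-3}(2^p-2)\geq4 .
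\]
As $(v,v)=2$ and $S(Pv)=S(v)$, we find $(v,Pv)=2-3d^2<-2$. Both claims now follow from Lemma~\ref{lem:criterion}.
\end{proof}

\begin{example}
For $p=2$ we have $\beta=\sigma_{a_1}^{-1}\sigma_{b_2}\sigma_{b_1}\sigma_{a_1}$ and
\[
v=\alpha_0+(2+u)(1+u)\,\alpha_{a_1}+u(1+u)\,\alpha_{b_1}+u(1+u)^2\,\alpha_{b_2}.
\]
The coordinates at $a_1$ and $b_1$ agree modulo $2$.
\end{example}

To reach composite moduli we intersect normal subgroups, as Long did for mapping class groups~\cite{Long}. We need a theorem of Benoist and de la Harpe~\cite{BdlH}: if the form of an irreducible Coxeter group of finite rank is non-degenerate and indefinite, then the group is Zariski dense in the real orthogonal group of the form.

\begin{lemma}\label{lem:normal}
Let $n\geq4$. If $M$ and $M'$ are infinite normal subgroups of $W(K_n)$, then $[M,M']$ is infinite.
\end{lemma}

\begin{proof}
The Gram matrix of $(\cdot,\cdot)$ has eigenvalue $3$ with multiplicity $n-1$, and eigenvalue $3-n<0$. So $W(K_n)$ is Zariski dense in $G=O(n-1,1)$. The Zariski closure of $M$ is a normal subgroup of $G$ of positive dimension. The real Lie algebra $\mathfrak{so}(n-1,1)$ is simple, so this closure contains the identity component $G^\circ$ of the Lie group $G$. The same holds for $M'$. Since the commutator map is algebraic, the Zariski closure of $[M,M']$ contains $[G^\circ,G^\circ]=G^\circ$.
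\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The word $\beta$ has $3p-2$ letters, so $\omega_p$ has $12p-6$. With Proposition~\ref{prop:element}, this proves the case $m=p$.

In general, we show that $N_m=N_m(K_n)$ has infinite image in $W(K_n)$. Let $\ell^e$ be a prime power dividing $m$. Since $2\ell\leq n$, the element $\omega_\ell$ is defined. If a matrix is congruent to the identity modulo $\ell^j$ with $j\geq1$, then its $\ell$-th power is congruent to the identity modulo $\ell^{j+1}$. Thus $\omega_\ell^{\ell^{e-1}}\in N_{\ell^e}$, and $N_{\ell^e}$ has infinite image.

If $a$ and $b$ are coprime, then $[N_a,N_b]\subset N_a\cap N_b=N_{ab}$. We conclude by Lemma~\ref{lem:normal} and induction on the number of distinct prime factors of $m$.
\end{proof}

\section{The triangle-free case}\label{sec:trianglefree}

In finite type, the searches in~\cite[Section 6]{BQ} use that a Coxeter element acts in a suitable basis by a matrix of a single $q$-degree. The same holds for every bipartite graph, and in infinite type it forces a kernel modulo $m$.

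\begin{proposition}\label{prop:bipartite}
If $\Gamma$ is bipartite and $W(\Gamma)$ is infinite, then $\Gamma$ is unfaithful modulo every $m\geq2$.
\end{proposition}

\begin{proof}
Let $I$ and $J$ be the two classes of vertices. Put $M=(c_{ij})_{i\in I,j\in J}$ and
\[
\gamma=\prod_{j\in J}\sigma_j\prod_{i\in I}\sigma_i .
\]
Use the basis formed by the $\alpha_i$ for $i\in I$ and the $q\alpha_j$ for $j\in J$. By~\eqref{eq:coordinates}, the matrix of $\gamma$ is
\[
\begin{pmatrix}1&0\\-M^T&-q^2\end{pmatrix}
\begin{pmatrix}-q^2&-q^2M\\0&1\end{pmatrix}
=q^2C,\qquad
C=\begin{pmatrix}-1&-M\\M^T&M^TM-1\end{pmatrix}.
\]
The matrix $C$ is invertible over $\cO$, and $\cO/m\cO$ is finite. So $C^h\equiv1\pmod m$ for some $h\geq1$. Then $\gamma^h$ acts on $V/mV$ as a scalar, and $[\gamma^h,\sigma_i]\in N_m(\Gamma)$ for every vertex $i$.

It remains to see that one of these commutators is non-trivial. Since $W(\Gamma)$ is infinite, the matrix
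$\left(\begin{smallmatrix}2&-M\\-M^T&2\end{smallmatrix}\right)$
is not positive definite. Hence $M$ has a singular value $\lambda\geq2$. Choose non-zero real vectors $x,y$ with $My=\lambda x$ and $M^Tx=\lambda y$. On the span of $(x,0)$ and $(0,y)$, the matrix $C$ acts by
\[
\begin{pmatrix}-1&-\lambda\\ \lambda&\lambda^2-1\end{pmatrix}.
\]
This has determinant $1$ and trace at least $2$, and is not the identity. It therefore has infinite order. Setting $q=-1$, we see that the image $w$ of $\gamma^h$ in $W(\Gamma)$ has infinite order.

If $w$ commuted with every simple reflection, it would send each $\alpha_i$ to $\pm\alpha_i$, and $w^2$ would be trivial. So some $[\gamma^h,\sigma_i]$ has non-trivial image in $W(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trianglefree}]
Let $\Gamma$ be connected and triangle-free, with at least three vertices, and assume that it is faithful modulo some $m$.

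Suppose first that $\Gamma$ is bipartite. By Proposition~\ref{prop:bipartite} it has finite type. By Lemma~\ref{lem:subgraph} and~\cite{Bigelow}, it has no full subgraph $A_4$. The classification of finite Coxeter groups~\cite[Chapter 2]{Humphreys} then leaves exactly the seven listed graphs.

Suppose now that $\Gamma$ is not bipartite. A shortest odd cycle is a full subgraph, of length at least $5$. If its length is at least $7$, it contains a full path on five vertices, which contradicts the bipartite case and Lemma~\ref{lem:subgraph}. If its length is $5$, any three consecutive edges form a full path, which must be $B_4$, $F_4$ or $H_4$. Each of these five paths thus has exactly one label different from $3$. Every edge of the cycle lies on three of the paths, so $5$ would be a multiple of $3$. This is a contradiction.
\end{proof}

\section{Finiteness over $\Z/m\Z$}\label{sec:finite}

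We use a classical property of graphs with no full path or cycle on four vertices, which goes back to Wolk~\cite{Wolk}.

\begin{lemma}\label{lem:graph}
Let $\Gamma$ be a non-empty simply-laced graph with no full subgraph $A_4$ or $\widetilde{A}_3$.
\begin{enumerate}
\item If $\Gamma$ is connected, some vertex is adjacent to all the others.
\item If $a$ is the largest size of a set of pairwise non-adjacent vertices, then the vertices of $\Gamma$ can be partitioned into $a$ complete subgraphs.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a vertex $i$ of maximal degree. If it is not adjacent to all the others, there is a path $i,j,k$ with $k$ at distance two from $i$. Since $\deg j\leq\deg i$, the vertex $i$ has a neighbour $l\neq j$ which is not adjacent to $j$. Then $l,i,j,k$ span an $A_4$ or an $\widetilde{A}_3$, a contradiction.

We prove (2) by induction on the number of vertices, the case of one vertex being clear. If $\Gamma$ is disconnected, treat each component separately. If it is connected, delete the vertex given by (1). This does not change $a$. Partition the remaining graph, and add the deleted vertex to any one of the parts.
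\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\Gamma$ be connected, simply-laced and faithful modulo $m$. By Lemma~\ref{lem:subgraph} and Theorems~\ref{thm:complete} and~\ref{thm:trianglefree}, none of
\[
A_4,\qquad \widetilde{A}_3,\qquad \widetilde{D}_4,\qquad K_{2p}
\]
is a full subgraph of $\Gamma$. By Lemma~\ref{lem:graph}, some vertex $i$ is adjacent to all the others. No four of the others are pairwise non-adjacent, since with $i$ they would span a $\widetilde{D}_4$. They are therefore covered by at most three complete subgraphs. Each of these remains complete when $i$ is added, and so has at most $2p-2$ vertices. In total, $\Gamma$ has at most $1+3(2p-2)=6p-5$ vertices.
\end{proof}

\begin{remark}
A connected simply-laced graph which is not complete contains a full $A_3$. Since $A_3$ is unfaithful modulo $3$ and $5$~\cite{CL98,GWY}, Theorem~\ref{thm:complete} leaves very few cases for these primes. In rank at least three, the only candidates are $K_3,K_4,K_5$ modulo $3$, and $K_3,\dots,K_9$ modulo $5$.
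\end{remark}

\section{Classification over $\Z/2^k\Z$}\label{sec:two}

The next proposition covers both $\widetilde{A}_2=K_3$ and $A_3$. Unfaithfulness of $A_3$ modulo $2$ is due to Cooper and Long~\cite{CL97}.

\begin{proposition}\label{prop:two}
If two edges of $\Gamma$ share a vertex and have the same label, then $\Gamma$ is unfaithful modulo $2^k$ for every $k\geq1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:subgraph} we may assume that $\Gamma$ has vertices $0,1,2$, with $m_{01}=m_{02}\geq3$. If $m_{12}=\infty$, Proposition~\ref{prop:bipartite} applies to the full subgraph on $1,2$. So assume that $h=m_{12}$ is finite. Let $\Delta=\sigma_1\sigma_2\sigma_1\cdots$, with $h$ factors, and let $H$ be the subgroup generated by $\sigma_0$ and $\Delta$. Both generators are fixed by the graph automorphism exchanging $1$ and $2$. Hence the action of $H$ commutes with the permutation $P$ of $\alpha_1$ and $\alpha_2$. Put $f=\alpha_1+\alpha_2$.

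Modulo $2$, the image of $P-1$ is spanned by $f$, and its kernel by $f$ and $\alpha_0$. So $H$ acts on $V/2V$ by triangular matrices in the basis $(f,\alpha_0,\alpha_1)$. The kernel of $\GL(V/2^kV)\to\GL(V/2V)$ is nilpotent. Thus the image of $H$ in $\GL(V/2^kV)$ is solvable, and it is enough to show that $H$ is not solvable.

Extend scalars to $\C(q)$. The group $H$ preserves the plane $U=\ker(P-1)$, which is spanned by $\alpha_0$ and $f$. On $U$, the element $\sigma_0$ has the eigenvector $\alpha_0$ with eigenvalue $-q^2$, and it fixes pointwise the line
\[
L_0=\{x\in U:\langle\alpha_0,x\rangle=0\}.
\]
For $x\in U$ we have $\langle\alpha_1,x\rangle=\langle\alpha_2,x\rangle$. So $\Delta$ fixes pointwise the line
\[
L_1=\{x\in U:\langle\alpha_1,x\rangle=0\}.
\]
Since $\Delta$ preserves both $U$ and the span $V'$ of $\alpha_1,\alpha_2$, we also have $\Delta f=\lambda f$ for some scalar $\lambda$. Now $\Delta^2$ commutes with $\sigma_1$ and $\sigma_2$, so $\alpha_1$ and $\alpha_2$ are eigenvectors of $\Delta^2$. It follows that $\Delta^2$ acts on $V'$ as the scalar $\lambda^2$. Taking determinants gives $\lambda^4=q^{4h}$.

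Neither $-q^2$ nor $\lambda$ is a root of unity. Hence non-zero powers of $\sigma_0$ and $\Delta$ have the same eigenlines in $U$ as $\sigma_0$ and $\Delta$ respectively. These two pairs of lines are disjoint. Indeed, $f$ is not proportional to $\alpha_0$. We have $f\notin L_0$ and $\alpha_0\notin L_1$ because $c_{01}\neq0$. Finally, $L_0\neq L_1$ because the pairing is non-degenerate.

So no finite-index subgroup of $H$ has a common eigenvector in $U$, even over an algebraic closure of $\C(q)$. By the Lie--Kolchin theorem, $H$ is not solvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\Gamma$ be connected and faithful modulo $2^k$, with $r$ distinct labels on its edges. By Proposition~\ref{prop:two}, every vertex has degree at most $r$. By Theorem~\ref{thm:trianglefree} and Lemma~\ref{lem:subgraph}, there is no full path on five vertices, so the diameter is at most $3$. This proves (2).

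In the simply-laced case every degree is at most $1$, so $\Gamma$ is $A_1$ or $A_2$. Conversely, $A_1$ is faithful because its generator acts by $-q^2$. The Burau representation of the three-strand braid group is faithful modulo $2$ (see~\cite{Lee}), and therefore modulo $2^k$. This proves (1).
\end{proof}

\end{document}
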